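\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{alphCor}[alphThm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\Fr}{\mathrm{Free}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator*{\colim}{colim}

\title{Cobordism Categories as Gray Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

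\begin{document}
\maketitle

\begin{abstract}
We prove that the Gray product of a symmetric monoidal $(\infty,m)$-category with duals and a symmetric monoidal $(\infty,n)$-category with duals is an $(\infty,m+n)$-category with duals. It follows that the free symmetric monoidal $(\infty,n)$-category on a fully dualizable object is the $n$-th Gray power of the category of framed $1$-dimensional cobordisms. The framed cobordism hypothesis is therefore equivalent to a product formula for cobordism categories.

We also prove a version for tangles, and give a closed formula for freely adjoining duals.
\end{abstract}

\tableofcontents

\section{Introduction}

All higher categories below are weak. An \emph{$n$-category} means an $(\infty,n)$-category, and $n=\infty$ is allowed.

\medskip\noindent
\textbf{Products of cobordisms.}
The Gray product $\otimes$ adds the dimensions of higher categories, as the cartesian product adds the dimensions of manifolds. The lax grids model of \cite{Grid} was built in order to relate the two. That paper announces functors
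\[
\Bord_m\otimes\Bord_n\longrightarrow\Bord_{m+n}
\]
given by $(M,N)\mapsto M\times N$. Such a functor should distribute over disjoint union in each variable. It should therefore factor through the bilinear product $\boxtimes$ that the Gray product induces on symmetric monoidal $\infty$-categories.

There is reason to expect a great deal from this factorization. Every manifold is assembled from handles, and every handle is a product of intervals.

\begin{question}\label{q}
Does the Gray product recover the cobordism category of dimension $m+n$ from those of dimensions $m$ and $n$?
\end{question}

\medskip\noindent
\textbf{Categories with duals.}
A symmetric monoidal $n$-category \emph{has duals} if its objects are dualizable and its $k$-cells have both adjoints for $0<k<n$. For $n=0$ there is no condition. We write $L_n$ for the reflection of symmetric monoidal $n$-categories onto those with duals, and set
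\[
F_n=L_n(\mathbb F),
\]
where $\mathbb F$ is the groupoid of finite sets under disjoint union. Thus $F_n$ is freely generated by one fully dualizable object.

The \emph{framed cobordism hypothesis} in dimension $n$ \cite{BD,Lurie} says that the point exhibits $\Bord_n^{\fr}$ as $F_n$. For $n=1$ a complete proof is given in \cite{Harpaz}, and we use this case freely. For general $n$ it is \cite[Theorem 2.4.6]{Lurie}, whose published proof is a sketch. We use it only in Corollary~\ref{corD}.

\subsection{Main result}

\begin{alphThm}[Theorems~\ref{thm:rigid} and~\ref{thm:kunneth}, Corollary~\ref{cor:powers}]\label{thmA}
Let $A$ be a symmetric monoidal $m$-category and $B$ a symmetric monoidal $n$-category, with $m,n<\infty$. If $A$ and $B$ have duals, then $A\boxtimes B$ is an $(m+n)$-category with duals. For arbitrary $A$ and $B$,
\[
L_mA\boxtimes L_nB\;\simeq\;L_{m+n}(A\boxtimes B).
\]
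In particular,
\[
F_m\boxtimes F_n\simeq F_{m+n},\qquad F_n\simeq(\Bord_1^{\fr})^{\boxtimes n}.
\]
\end{alphThm}

No adjoints are added in forming $A\boxtimes B$, and the top cells of $A$ need not have any in $A$. They acquire adjoints from the duals of $B$. The last formula says that all the coherence data of full dualizability, in every dimension, is generated from dimension one by the Gray product.

The theorem has an unstable form, for the Gray smash product $\wedge$ of pointed $\infty$-categories. Call a pointed $\infty$-category \emph{connected} if every object is equivalent to the base point. In this setting $L_n$ adjoins both adjoints to the $k$-cells for $0<k<n$. Let $S^k$ be the free pointed $\infty$-category on a $k$-fold endomorphism of the base point. The tangle hypothesis predicts that $T^k_n=L_{n+k}(S^k)$ is the $k$-fold delooping of the category of framed $n$-dimensional tangles of codimension $k$.

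\begin{alphThm}[Theorem~\ref{thm:kunneth}, Corollary~\ref{cor:powers}]\label{thmB}
Let $X$ be a connected pointed $m$-category and $Y$ a connected pointed $n$-category, with $1\le m,n<\infty$. Then
\[
L_mX\wedge L_nY\;\simeq\;L_{m+n}(X\wedge Y).
\]
In particular $T^k_m\wedge T^l_n\simeq T^{k+l}_{m+n}$ for $k,l\ge1$, and $T^k_n\simeq(T^1_1)^{\wedge n}\wedge S^{k-n}$ for $n\le k$.
\end{alphThm}

By \cite{AF}, $T^1_1$ is the delooping of the category of framed tangles in the plane.

Next we compute $L_n$ on every symmetric monoidal category. Write $A_{\le k}$ for the $k$-core of $A$. A \emph{Gray rig} is an associative algebra for $\boxtimes$. Its underlying symmetric monoidal structure plays the role of addition.

\begin{alphThm}[Theorem~\ref{thm:formula}, Corollary~\ref{cor:rig}]\label{thmC}
For a symmetric monoidal $n$-category $A$ with $n<\infty$,
\[
L_nA\;\simeq\;\colim_{i+k\le n}\,A_{\le k}\boxtimes F_i .
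\]
For every symmetric monoidal $\infty$-category $A$, we have $L_\infty A\simeq A\boxtimes F_\infty$. Moreover, $F_\infty$ is the initial Gray rig whose multiplicative unit has an additive dual, and its modules are exactly the symmetric monoidal $\infty$-categories with duals.
\end{alphThm}

So $F_\infty$ arises from finite sets as the integers arise from the natural numbers, by adjoining a negative of $1$. Finally, we answer Question~\ref{q} for framed manifolds, relative to the cobordism hypothesis.

\begin{alphCor}[Section~\ref{sec:cob}]\label{corD}
The framed cobordism hypothesis holds in all dimensions if and only if, for all $m,n\ge1$, there is an equivalence
\[
\mu\colon\Bord_m^{\fr}\boxtimes\Bord_n^{\fr}\;\simeq\;\Bord_{m+n}^{\fr}
\]
with $\mu(\pt,\pt)\simeq\pt$. In that case:
\begin{enumerate}
\item $\mu$ is the only symmetric monoidal functor with this value on the point;
\item these equivalences extend uniquely to a Gray rig structure on $\Bord_\infty^{\fr}$;
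\item for a closed framed $m$-manifold $M$, the functor $\mu(M,-)$ is $M\times-$.
\end{enumerate}
\end{alphCor}

We do not give a new proof of the cobordism hypothesis. Nor do we construct the functors announced in \cite{Grid} directly from manifolds, or treat tangential structures other than framings.

\medskip\noindent
\textbf{Earlier work.}
Criteria for duals and adjoints in lax arrow categories are due to Johnson-Freyd and Scheimbauer \cite[\S7]{JFS}, and have been developed further by Stewart \cite{Stewart}. The results of Section~\ref{sec:arrows} are versions of these criteria. We prove them in the form we need, using the fold map of \cite{ABS,Grid}.

Masuda \cite{Masuda} constructed the tensor product of categorical spectra, showed that it is compatible with adjoining adjoints, and related this to the cobordism hypothesis. See also \cite{Heine} for the stable theory of categories with adjoints. That compatibility corresponds to our Lemma~\ref{lem:compatible}. It gives the formula of Theorem~\ref{thmA} \emph{after} applying $L_{m+n}$ to the left side. The new point is that the left side already has duals.

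Trading left adjoints for right adjoints by means of lower-dimensional duality is a known device; compare \cite[Remark 3.4.22 and Proposition 4.2.3]{Lurie} and \cite{DSPS}.

\subsection{Proof idea}

The category $A\boxtimes B$ is generated by the products $a\otimes b$ of a cell of $A$ and a cell of $B$. We first show that if $b$ has a left adjoint, or is a dualizable object, then $a\otimes b$ has a left adjoint.

The basic case is that of a lax square, viewed as a $1$-cell between arrows. Folding extracts the $2$-cell that fills the square, by pasting a connection onto each of two opposite sides. Pasting is a functor, and these connections have left adjoints. Hence folding preserves the existence of left adjoints. Higher cells are treated by passing to hom categories.

To obtain right adjoints we use induction on $m+n$. The category $A\boxtimes B_{\le n-1}$ has duals by induction, and all its cells get left adjoints in $A\boxtimes B$. Its top cells have mates, and taking mates exchanges left and right adjoints. So these cells get right adjoints as well. The same applies to $A_{\le m-1}\boxtimes B$, and the two together account for all generators below the top dimension.

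\subsection{Conventions}
\begin{itemize}
\item $\Cat_\infty$ is the limit of the categories $\Cat_n$ along the core functors, as in \cite{Grid}.
\item $D_n$ is the $n$-globe, $\square^n=[1]^{\otimes n}$ is the lax $n$-cube, and $\Sigma$ is the suspension.
\item $\hom_C(x,y)$ is an $\infty$-category, while $\Map(X,C)$ is a space.
\item An adjoint of a $k$-cell is an adjoint of the corresponding $1$-cell in an iterated hom category.
\item For a symmetric monoidal $C$, we write $BC$ for its delooping. It is again symmetric monoidal, and its $1$-cells are the objects of $C$.
\end{itemize}

\section{Gray products and adjoints}

This section collects the background that we use.

\subsection{The Gray product}

We need the following facts.
\begin{enumerate}
\item[(G1)] The Gray product is a presentably monoidal structure on $\Cat_\infty$ with unit $\pt$, and agrees with the strict Gray product on lax grids. The $n$-categories are closed under colimits, and are generated under colimits by the cubes $\square^k$ with $k\le n$. An $\infty$-category is determined by its presheaf on lax grids. See \cite{Campion} and \cite[Theorem A]{Grid}.
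\item[(G2)] The boundary $\partial\square^n$ is the colimit of the proper faces of $\square^n$, and $\square^n\simeq\partial\square^n\sqcup_{\partial D_n}D_n$. We call $D_n\to\square^n$ the \emph{top cell}. See \cite[\S3.1 and \S4.1]{Grid}.
\item[(G3)] Naturally in $K$, we have $\Sigma K\simeq([1]\otimes K)\sqcup_{\partial[1]\otimes K}\partial[1]$. This follows by applying the functor $\square_!$ of \cite{Grid} to the pushout formula for the suspension in \cite[\S2.4]{Grid}.
\item[(G4)] The duality $(-)^{\op}$ that reverses the odd-dimensional cells satisfies $(X\otimes Y)^{\op}\simeq Y^{\op}\otimes X^{\op}$, as an equivalence of monoidal structures. The strict statement is in \cite[Appendix A]{AM}, and it extends by the uniqueness theorem of \cite{Campion}.
\end{enumerate}

We write $C\mapsto C^Z$ for the right adjoint of $Z\otimes-$, so that $(C^Z)^{Z'}\simeq C^{Z\otimes Z'}$. By (G3), $\hom_C(x,y)$ is the fiber of $C^{[1]}\to C\times C$ over $(x,y)$. More generally, the fiber of $C^{\Sigma Z}\to C\times C$ over $(x,y)$ is $\hom_C(x,y)^Z$.

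A \emph{subcategory} is a monomorphism $E\to C$. Any collection of cells of $C$ that is closed under equivalence, sources, targets, identities and composition defines a subcategory. Indeed, restricting the $\Theta$-space of $C$ to the corresponding components preserves the Segal and univalence conditions. A functor factors through $E$ exactly when it sends all cells into $E$.

\begin{lemma}\label{lem:cubes}
Let $E\subseteq C$ be a subcategory.
\begin{enumerate}
\item Let $X$ be an $m$-category and $Y$ an $n$-category. A functor $X\otimes Y\to C$ factors through $E$ if its restriction to $\square^i\otimes\square^j$ does, for all cubes $\square^i\to X$ and $\square^j\to Y$ with $i\le m$ and $j\le n$.
\item A cube in $C$ factors through $E$ if its proper faces and its top cell do.
\end{enumerate}
\end{lemma}

\begin{proof}
The functors into $C$ that factor through a given monomorphism are closed under colimits. Apply (G1) and (G2).
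\end{proof}

\subsection{Adjoints}

Let $\Adj$ be the walking adjunction. By \cite{RV}, restriction to either of its generating $1$-cells is a monomorphism $\Map(\Adj,C)\to\Map([1],C)$. The image consists of the $1$-cells that have an adjoint on the corresponding side. Both mapping spaces commute with limits in $C$, which gives the next lemma.

\begin{lemma}\label{lem:limits}
A $1$-cell in a limit of $\infty$-categories has a left (right) adjoint if and only if each of its projections has one.
\end{lemma}

Every composition operation is a functor out of a product of hom categories. So cells with left adjoints are closed under all compositions, and under the product of a symmetric monoidal structure. The same holds for right adjoints. This is why the collections of cells considered below define subcategories.

\begin{lemma}\label{lem:mates}
Let $p,q\colon x\to y$ be $1$-cells of $C$ with right adjoints $p^*,q^*$. A $2$-cell $\alpha\colon p\Rightarrow q$ has a right adjoint if and only if its mate $\alpha^*\colon q^*\Rightarrow p^*$ has a left adjoint.
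\end{lemma}

\begin{proof}
We work in the homotopy bicategories of the hom categories of $C$. Each $p\colon x\to y$ defines a category-valued pseudofunctor $H_p(s)=\hom(\id_x,sp)$ on $\hom_C(y,x)$, and $H_p$ is covariant in $p$. If $p\dashv p^*$, the triangle identities show that the unit $\id_x\Rightarrow p^*p$ exhibits $H_p$ as corepresented by $p^*$.

By the Yoneda lemma, $p\mapsto p^*$ is therefore a pseudofunctor on the full sub-bicategory of $\hom_C(x,y)$ spanned by the left adjoints. It reverses $2$-cells of $C$, preserves the direction of $3$-cells, and sends $\alpha$ to $\alpha^*$. It is fully faithful, because
\[
\hom(p,q)\simeq\hom(\id_x,p^*q)\simeq\hom(q^*,p^*).
\]
Hence it preserves and reflects adjunctions, exchanging left and right.
\end{proof}

\begin{corollary}\label{cor:sides}
Let $F\colon E\to C$ be a functor and $k\ge2$. Suppose that all $(k-1)$-cells of $E$ have right adjoints, and that $F(\alpha)$ has a left adjoint for every $k$-cell $\alpha$ of $E$. Then every such $F(\alpha)$ also has a right adjoint. The same holds for $k=1$ if $F$ is symmetric monoidal and the objects of $E$ are dualizable.
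\end{corollary}

\begin{proof}
The mate $\alpha^*$ is again a $k$-cell of $E$, so $F(\alpha)^*\simeq F(\alpha^*)$ has a left adjoint. Apply Lemma~\ref{lem:mates} in an iterated hom category of $C$. For $k=1$, apply it in $BC$.
\end{proof}

\subsection{Pointed and symmetric monoidal categories}

We treat the two settings together. Let $\M$ be either the category of pointed $\infty$-categories or that of symmetric monoidal $\infty$-categories. In both cases $\M$ is the tensor product of $\Cat_\infty$ with an idempotent presentable category, namely pointed spaces or commutative monoids in spaces \cite{GGN}. Thus $\M$ has a presentably monoidal structure for which the free functor $\Fr\colon\Cat_\infty\to\M$ is monoidal.

We denote this structure by $\boxtimes$ in both cases. In the pointed case it is $\wedge$. In the symmetric monoidal case its unit is $\mathbb F=\Fr(\pt)$. It has the following formal properties.
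\begin{enumerate}
\item[(M1)] The right adjoint of $\Fr(Z)\boxtimes-$ is $C\mapsto C^Z$, with the pointwise structure.
\item[(M2)] The $n$-categories in $\M$ are closed under colimits, and are generated under colimits by the $\Fr(\square^k)$ with $k\le n$. So the product of an $m$-category and an $n$-category is an $(m+n)$-category.
\item[(M3)] We have $(A\boxtimes B)^{\op}\simeq B^{\op}\boxtimes A^{\op}$.
\item[(M4)] There is a canonical functor $A\otimes B\to A\boxtimes B$. A morphism $A\boxtimes B\to C$ in $\M$ factors through a subobject $E\subseteq C$ if its restriction to $A\otimes B$ does.
\end{enumerate}
For (M4), write $A$ and $B$ as colimits of free objects and use $\Fr(K)\boxtimes\Fr(K')\simeq\Fr(K\otimes K')$.

\begin{definition}
An object $C\in\M$ is \emph{$n$-rigid} if its $k$-cells have both adjoints for $0<k<n$. In the symmetric monoidal case, for $n\ge1$, we also require its objects to be dualizable.
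\end{definition}

This is the condition of being local with respect to the two maps $\Fr(D_k)\to\Fr(\Sigma^{k-1}\Adj)$ for each $0<k<n$, together with $\mathbb F\to\Bord_1^{\fr}$ where duals are required. These are maps of $n$-categories. So the $n$-rigid $n$-categories are reflective among the $n$-categories in $\M$, with reflection $L_n$.

The $n$-core of an $n$-rigid object is $n$-rigid. Therefore $\Map(L_nA,C)\simeq\Map(A,C)$ for every $n$-rigid $C$, whatever its dimension. Rigidity is also invariant under $(-)^{\op}$.

\section{Lax arrows}\label{sec:arrows}

In this section we compare adjoints in $C$ with adjoints in the lax arrow category $C^{[1]}$.

\subsection{Hom categories}

For functors $F\colon A\to C$ and $G\colon B\to C$, put
\[
F\downarrow G\;=\;A\times_CC^{[1]}\times_CB .
\]
Its objects are triples $(a,b,f\colon Fa\to Gb)$. For $F=G=\id$ we recover $C^{[1]}$.

\begin{lemma}\label{lem:comma}
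There is a natural equivalence
\[
\hom_{F\downarrow G}\big((a,b,f),(a',b',g)\big)\;\simeq\;G'\downarrow F',
\]
where $G'$ and $F'$ are the functors
\[
\hom_B(b,b')\xrightarrow{\ v\mapsto G(v)f\ }\hom_C(Fa,Gb')\xleftarrow{\ u\mapsto gF(u)\ }\hom_A(a,a').
\]
\end{lemma}

\begin{proof}
Hom categories commute with limits, so it is enough to treat $C^{[1]}$. Let $f\colon x\to y$ and $g\colon x'\to y'$. The hom category from $f$ to $g$ is the fiber of $C^{\square^2}\to C^{[1]}\times C^{[1]}$ over $(f,g)$. By (G2),
\[
C^{\square^2}\simeq C^{\partial\square^2}\times_{C^{\partial D_2}}C^{D_2}.
\]
The fiber of $C^{\partial\square^2}$ over $(f,g)$ is $\hom_C(y,y')\times\hom_C(x,x')$. Since $D_2=\Sigma[1]$, the fibers of $C^{D_2}$ and $C^{\partial D_2}$ over $(x,y')$ are $\hom_C(x,y')^{[1]}$ and $\hom_C(x,y')^{\times2}$.
\end{proof}

In particular, a $1$-cell $f\to g$ of $C^{[1]}$ is a triple $(u,v,\varphi)$, where $\varphi\colon vf\Rightarrow gu$ is the top cell of the corresponding lax square. The $1$-cells $(\id,\id,\varphi)$ are those coming from the fibers $\hom_C(x,y)\to C^{[1]}$.

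\begin{remark}\label{rem:deloop}
Let $C$ be symmetric monoidal. By Lemma~\ref{lem:comma}, the endomorphism category of the unit of $(BC)^{[1]}$ is $C^{[1]}$. This equivalence is natural and commutes with products, so it is symmetric monoidal. On the endomorphisms of a unit, composition agrees with the monoidal product. Hence an object $f$ of $C^{[1]}$ is dualizable if and only if the corresponding $1$-cell of $(BC)^{[1]}$ has an adjoint. The top cell of that $1$-cell is $f$.
\end{remark}

\subsection{Connections and the fold map}

Suppose that $K$ is a gaunt $2$-category, such as $\square^2$ or $\Adj$. For a lax grid $Q$, the space $\Map(Q,K^{[1]})$ is the set of strict functors $[1]\otimes Q\to K$. By (G1), $K^{[1]}$ is then the classical $2$-category of lax squares. Its $1$-cells compose by
\[
(u',v',\varphi')\circ(u,v,\varphi)=(u'u,\ v'v,\ \varphi'u\circ v'\varphi).
\]
A $2$-cell $(u,v,\varphi)\Rightarrow(u',v',\varphi')$ between $1$-cells $f\to g$ is a pair $\lambda\colon u\Rightarrow u'$, $\nu\colon v\Rightarrow v'$ with $g\lambda\circ\varphi=\varphi'\circ\nu f$.

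Consider a commuting square $(u,v,\id)$ in $K$, and suppose that $\ell\dashv u$ and $k\dashv v$. Then $(u,v,\id)$ has the left adjoint $(\ell,k,\psi)$, where $\psi\colon kg\Rightarrow f\ell$ is the mate of the identity. The unit is the pair of units and the counit is the pair of counits. These are $2$-cells by the definition of $\psi$, and the triangle identities hold componentwise. This is a case of doctrinal adjunction \cite{Kelly}.

Now let $C$ be arbitrary. A $1$-cell $u\colon x\to x'$ has two \emph{connections}, which are $1$-cells of $C^{[1]}$:
\[
\gamma^+u=(\id,u,\id)\colon\id_x\to u,\qquad\gamma^-u=(u,\id,\id)\colon u\to\id_{x'}.
\]

\begin{lemma}\label{lem:connections}
If $u$ has a left adjoint, then so do $\gamma^\pm u$. If $u$ has a right adjoint whose unit and counit have right adjoints, then $\gamma^\pm u$ have right adjoints.
\end{lemma}

\begin{proof}
In each case we extend $u$ to a functor $\Adj\to C$ and compute in $\Adj^{[1]}$. The first claim holds because connections are commuting squares.

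For the second claim, let $u\dashv r$ have unit $\eta$ and counit $\varepsilon$. The identity $\varepsilon u\circ u\eta=\id$ gives factorizations
\[
\gamma^+u=(\id,u,\varepsilon u)\circ(\id,\id,\eta),\qquad
\gamma^-u=(\id,\id,\varepsilon)\circ(u,\id,u\eta).
\]
The $1$-cell $(\id,u,\varepsilon u)\colon ru\to u$ is left adjoint to the commuting square $(\id,r,\id)$. Likewise $(u,\id,u\eta)\colon u\to ur$ is left adjoint to $(r,\id,\id)$. The other two factors come from fibers of $C^{[1]}\to C\times C$, where they have right adjoints by assumption.
\end{proof}

Since $[a]$ is the colimit of its edges, there are \emph{pasting} functors
\[
C^{[1]}\times_C\dots\times_CC^{[1]}\simeq C^{[a]}\longrightarrow C^{[1]}.
\]
By Lemma~\ref{lem:limits}, a $1$-cell pasted from $1$-cells with left (right) adjoints has a left (right) adjoint.

\begin{proposition}\label{prop:squares}
Let $T=(u,v,\varphi)\colon f\to g$ be a $1$-cell of $C^{[1]}$.
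\begin{enumerate}
\item If $T$ has a left adjoint, then so do $u$, $v$ and $\varphi$.
\item If all $1$-cells and $2$-cells of $C$ have both adjoints, then $T$ has both adjoints.
\end{enumerate}
\end{proposition}

\begin{proof}
The identities used below can be checked for the universal square, where $C=\square^2$ is gaunt.

(1) The cells $u$ and $v$ are images of $T$ under functors, so they have left adjoints. By Lemma~\ref{lem:connections}, so do $\gamma^+u$ and $\gamma^-v$. Pasting the triple $(\gamma^+u,T,\gamma^-v)$ gives $(\id,\id,\varphi)\colon vf\to gu$. This is the basic fold map of \cite[\S3.2]{Grid}. Thus $(\id,\id,\varphi)$ has a left adjoint in $C^{[1]}$. By Lemma~\ref{lem:limits}, it has one in the fiber of $C^{[1]}\to C\times C$, which is the hom category containing $\varphi$.

(2) Factor $T$ as
\[
f\xrightarrow{(\id,v,\id)}vf\xrightarrow{(\id,\id,\varphi)}gu\xrightarrow{(u,\id,\id)}g .
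\]
The middle factor comes from a fiber, so it has both adjoints. The first factor is pasted from $(\id_f,\gamma^+v)$ and the last from $(\gamma^-u,\id_g)$. They have both adjoints by Lemma~\ref{lem:connections}.
\end{proof}

\subsection{Higher cells}

\begin{proposition}\label{prop:rigid-arrows}
If $C\in\M$ is $(n+1)$-rigid, then $C^{[1]}$ is $n$-rigid.
\end{proposition}

\begin{proof}
We prove the following by induction on $k\ge1$. If the $k$-cells of $A$ and $B$, and the $k$-cells and $(k+1)$-cells of $C$, have both adjoints, then so do the $k$-cells of $F\downarrow G$. For $k=1$, use Proposition~\ref{prop:squares}(2) and Lemma~\ref{lem:limits}. The inductive step is Lemma~\ref{lem:comma}.

Taking $F=G=\id$ handles the cells of positive dimension. For the duals of objects, apply the case $k=1$ to $BC$ and use Remark~\ref{rem:deloop}.
\end{proof}

\begin{definition}
For an $\infty$-category $C$, let $C^L\subseteq C$ be the subcategory of those cells $c$ such that $c$ and all its iterated sources and targets have left adjoints, whenever they have positive dimension.

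For $C\in\M$, let $C^\flat\subseteq C^L$ be the full subcategory on the objects equivalent to the base point (in the pointed case), or on the dualizable objects (in the symmetric monoidal case).
\end{definition}

Both constructions are functorial, and $C^\flat$ is a subobject of $C$ in $\M$. Note that $\hom_{C^L}(x,y)$ is the full subcategory of $\hom_C(x,y)^L$ on the $1$-cells with left adjoints.

If $E\subseteq C$ is a full subcategory, a cube lies in $E$ as soon as its vertices do. So $E^{[1]}$ is the full subcategory of $C^{[1]}$ on the arrows between objects of $E$.

\begin{lemma}\label{lem:left}
Let $T$ be a $k$-cell of $(F\downarrow G)^L$ with initial object $(a,b,f)$ and final object $(a',b',g)$. If $f$ and $g$ have left adjoints, then $T$ lies in the subcategory $F^L\downarrow G^L$.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $F$ and $G$ at once. For $k=0$ the claim is the assumption on $f$.

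For $k\ge1$, Lemma~\ref{lem:comma} makes $T$ a $(k-1)$-cell of $(G'\downarrow F')^L$. Its initial and final objects there are $1$-cells $(u,v,\varphi)$ of $F\downarrow G$ that have left adjoints. For each of the two, the cells $u$ and $v$ have left adjoints by functoriality, and $\varphi$ has one by Proposition~\ref{prop:squares}(1). By induction, $T$ lies in $G'^L\downarrow F'^L$.

Now apply Lemma~\ref{lem:comma} to $F^L$ and $G^L$. It identifies the hom category from $(a,b,f)$ to $(a',b',g)$ in $F^L\downarrow G^L$ with the full subcategory of $G'^L\downarrow F'^L$ on the triples for which $u$ and $v$ have left adjoints. This contains $T$.
\end{proof}

\begin{proposition}\label{prop:flat}
For every $C\in\M$ and $j\ge0$, we have $(C^{\square^j})^\flat\subseteq(C^\flat)^{\square^j}$.
\end{proposition}

\begin{proof}
Since $C^{\square^j}=(C^{\square^{j-1}})^{[1]}$, it is enough to treat $j=1$. By Lemma~\ref{lem:left}, we need only check that each object $f\colon x\to y$ of $(C^{[1]})^\flat$ has a left adjoint, and that $x$ and $y$ lie in $C^\flat$.

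In the pointed case, $f$ is equivalent to the identity of the base point. In the symmetric monoidal case, $f$ is dualizable in $C^{[1]}$, so $x$ and $y$ are dualizable. By Remark~\ref{rem:deloop}, $f$ is the top cell of a $1$-cell of $(BC)^{[1]}$ with a left adjoint. It has a left adjoint by Proposition~\ref{prop:squares}(1).
\end{proof}

\section{Products of categories with duals}

\subsection{Adjoints in a product}

The two propositions above translate into statements about $\boxtimes$.

\begin{proposition}\label{prop:product}
For every morphism $A\boxtimes B\to C$ in $\M$, the composite $A\boxtimes B^\flat\to C$ factors through $C^\flat$.
\end{proposition}

\begin{proof}
By (M1), a cube $\square^j\to A$ determines a morphism $B\to C^{\square^j}$ in $\M$. It sends $B^\flat$ into $(C^{\square^j})^\flat$, hence into $(C^\flat)^{\square^j}$ by Proposition~\ref{prop:flat}. So $\square^j\otimes B^\flat\to C$ factors through $C^\flat$. Conclude by Lemma~\ref{lem:cubes}(1) and (M4).
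\end{proof}

\begin{lemma}\label{lem:compatible}
Let $A\in\M$ be an $m$-category and $B\in\M$ an $n$-category, where $m,n\le\infty$. If $C$ is $(m+n)$-rigid, then the maps
\[
\Map(L_mA\boxtimes L_nB,C)\to\Map(A\boxtimes L_nB,C)\to\Map(A\boxtimes B,C)
\]
are equivalences.
\end{lemma}

\begin{proof}
For the second map, (M2) reduces us to $A=\Fr(\square^j)$ with $j\le m$. The map is then $\Map(L_nB,C^{\square^j})\to\Map(B,C^{\square^j})$, and $C^{\square^j}$ is $n$-rigid by Proposition~\ref{prop:rigid-arrows}. The first map is an instance of the second after applying (M3).
\end{proof}

\subsection{The main theorem}

For the rest of this subsection, $m$ and $n$ are finite. In the pointed case we also assume that $m,n\ge1$ and that $A$ and $B$ are connected.

\begin{theorem}\label{thm:rigid}
Let $A\in\M$ be an $m$-rigid $m$-category and $B\in\M$ an $n$-rigid $n$-category. Then $A\boxtimes B$ is an $(m+n)$-rigid $(m+n)$-category.
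\end{theorem}

\begin{proof}
Put $C=A\boxtimes B$ and $N=m+n$. Then $C$ is an $N$-category by (M2), and we may assume $N\ge1$.

Let $E\subseteq C$ consist of the cells $c$ such that $c$ and all its iterated sources and targets have both adjoints in $C$, whenever their dimension lies between $1$ and $N-1$. In the symmetric monoidal case, we also require the initial and final objects of $c$ to be dualizable. Then $E$ is a subobject of $C$ in $\M$, and the claim is that $E=C$. By (M4), it suffices to show that $A\otimes B\to C$ factors through $E$. We use induction on $N$.

\emph{Base case, symmetric monoidal: $m=0$.} Each object of $A$ gives a symmetric monoidal functor $B\to C$. This preserves duals and adjoints, so it lands in $E$. Apply Lemma~\ref{lem:cubes}(1).

\emph{Base case, pointed: $m=1$.} Each object of $A$ gives a constant functor $B\to C$. An arrow of $A$ gives a functor $[1]\otimes B\to C$ that is constant on $\partial[1]\otimes B$. By (G3), it factors through the map $\Sigma B\to C$ classifying a functor $B\to\hom_C(*,*)$. This functor sends objects to $1$-cells equivalent to the identity, because $B$ is connected. For $0<k<n$, it sends $k$-cells to $(k+1)$-cells with both adjoints. So $\Sigma B\to C$ lands in $E$. Apply Lemma~\ref{lem:cubes}(1) again.

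The base cases with $m$ and $n$ exchanged follow by (M3).

\emph{Inductive step.} We may now assume that $m,n\ge1$ in the symmetric monoidal case, and that $m,n\ge2$ in the pointed case. Let $B'=B_{\le n-1}$. This is an $(n-1)$-rigid $(n-1)$-category, so by induction $A\boxtimes B'$ is $(N-1)$-rigid. Consider the morphism
\[
\iota\colon A\boxtimes B'\longrightarrow C .
\]
Since $B$ is $n$-rigid, $B'\subseteq B^\flat$. By Proposition~\ref{prop:product}, $\iota$ lands in $C^\flat$. In particular, it sends every $(N-1)$-cell to a cell with a left adjoint.

The $(N-2)$-cells of $A\boxtimes B'$ have adjoints, or duals if $N=2$. So Corollary~\ref{cor:sides} shows that $\iota$ also sends every $(N-1)$-cell to a cell with a right adjoint. The cells of lower dimension already have the required adjoints and duals in $A\boxtimes B'$. Therefore $\iota$ lands in $E$.

Applying this argument to $B^{\op}\boxtimes A^{\op}$ shows that $A_{\le m-1}\boxtimes B\to C$ also lands in $E$.

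Finally, take cubes $\square^i\to A$ and $\square^j\to B$ with $i\le m$ and $j\le n$. If $i<m$ or $j<n$, their product lands in $E$ by what we have just shown. If $i=m$ and $j=n$, this applies to every proper face of the product. Its top cell is then an $N$-cell with source and target in $E$, and so belongs to $E$ by definition. Lemma~\ref{lem:cubes} completes the proof.
\end{proof}

\begin{theorem}\label{thm:kunneth}
Let $A\in\M$ be an $m$-category and $B\in\M$ an $n$-category. Then $A\boxtimes B\to L_mA\boxtimes L_nB$ exhibits its target as $L_{m+n}(A\boxtimes B)$.
\end{theorem}

\begin{proof}
In the pointed case, $L_mA$ is connected. Indeed, its full subcategory on the objects equivalent to the base point is $m$-rigid and receives $A$, so it is all of $L_mA$. The same holds for $L_nB$.

By Theorem~\ref{thm:rigid}, the target is an $(m+n)$-rigid $(m+n)$-category. By Lemma~\ref{lem:compatible}, it has the required universal property.
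\end{proof}

\begin{remark}
Connectedness cannot be dropped. The unit $S^0$ is an $m$-rigid $m$-category for every $m$, while $S^0\wedge B=B$ is usually not $(n+1)$-rigid.
\end{remark}

Write $S^1=[1]/\partial[1]$ and $S^k=(S^1)^{\wedge k}$. By (G3), pointed functors $S^k\to C$ are the objects of the $k$-fold endomorphism category $\Omega^kC$. This agrees with the description in the introduction.

\begin{corollary}\label{cor:powers}
For finite $m,n\ge0$ and $k,l\ge1$, there are equivalences
\[
F_m\boxtimes F_n\simeq F_{m+n},\qquad F_n\simeq(\Bord_1^{\fr})^{\boxtimes n},\qquad T^k_m\wedge T^l_n\simeq T^{k+l}_{m+n}.
\]
Moreover, $T^k_n\simeq(T^1_1)^{\wedge n}\wedge S^{k-n}$ for $n\le k$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:kunneth} to $\mathbb F\boxtimes\mathbb F\simeq\mathbb F$ and to $S^k\wedge S^l\simeq S^{k+l}$. Then iterate, using $F_1\simeq\Bord_1^{\fr}$ and $T^1_0=S^1$.
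\end{proof}

\subsection{Adjoining duals}

From now on $\M$ is the category of symmetric monoidal $\infty$-categories. The universal properties give maps $F_0\to F_1\to\cdots$ under $\mathbb F$. Filtered colimits are computed on cells, so their colimit has duals and is $F_\infty$.

\begin{lemma}\label{lem:one-side}
Let $1\le n\le\infty$. Suppose that the objects of $C$ are dualizable and that its $k$-cells have left adjoints for $0<k<n$. Then $C$ is $n$-rigid.
\end{lemma}

\begin{proof}
Apply Corollary~\ref{cor:sides} to the identity of $C$, for $k=1,2,\dots$ in turn.
\end{proof}

\begin{theorem}\label{thm:formula}
For every $A\in\M$, we have $L_\infty A\simeq A\boxtimes F_\infty\simeq F_\infty\boxtimes A$. If $A$ is an $n$-category with $n<\infty$, then
\[
L_nA\simeq\colim_{i+k\le n}A_{\le k}\boxtimes F_i,
\]
where the colimit is over the poset of pairs $(i,k)\in\mathbb N^2$ with $i+k\le n$.
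\end{theorem}

\begin{proof}
We have $F_\infty^\flat=F_\infty$. By Proposition~\ref{prop:product}, $(A\boxtimes F_\infty)^\flat=A\boxtimes F_\infty$. So $A\boxtimes F_\infty$ has duals by Lemma~\ref{lem:one-side}, and it is $L_\infty A$ by Lemma~\ref{lem:compatible}. The formula with the factors exchanged follows by (M3).

For the finite formula we may assume $n\ge1$. Let $P$ be the colimit, which is an $n$-category. If $C$ is $n$-rigid, Lemma~\ref{lem:compatible} gives $\Map(A_{\le k}\boxtimes F_i,C)\simeq\Map(A_{\le k},C)$. The projection $(i,k)\mapsto k$ is a right adjoint, hence cofinal. Passing to the limit therefore gives $\Map(P,C)\simeq\Map(A,C)$.

It remains to show that $P$ is $n$-rigid. Let $E\subseteq P$ be defined like $P^\flat$, but with no condition on cells of dimension at least $n$. Take cubes $\square^a\to A_{\le k}$ and $\square^b\to F_i$, where $a\le k$, $b\le i$ and $i+k\le n$. Their product lands in $E$ in each of the following cases.
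\begin{itemize}
\item If $b<i$, the second cube lies in $F_i^\flat$. Apply Proposition~\ref{prop:product}.
\item If $b=i$ and $a+b<n$, the product maps to $P$ through $A_{\le a}\boxtimes F_{i+1}$. Since $F_i$ lands in $F_{i+1}^\flat$, the same proposition applies.
\item If $a+b=n$, the proper faces are covered by the previous cases, and the top cell has dimension $n$. Apply Lemma~\ref{lem:cubes}(2).
\end{itemize}
By Lemma~\ref{lem:cubes}(1) and (M4), every term of the colimit lands in $E$. So $E=P$, and Lemma~\ref{lem:one-side} applies.
\end{proof}

\begin{lemma}\label{lem:epi}
For $n\le\infty$, the map $\mathbb F\to F_n$ is an epimorphism in $\M$. The sequence $F_\bullet$ has a unique structure of a filtered algebra for $\boxtimes$ with unit $\mathbb F=F_0$. Likewise, $F_\infty$ has a unique Gray rig structure with unit the generating object.
\end{lemma}

\begin{proof}
The map $\mathbb F\to F_1$ is an epimorphism, since $\Map(F_1,C)$ is the space of dualizable objects of $C$. The product $\boxtimes$ preserves pushouts in each variable, and hence epimorphisms. So the epimorphisms out of $\mathbb F$ form a full monoidal subcategory of $\M_{\mathbb F/}$, which is a poset.

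This poset contains each $F_n$ by Corollary~\ref{cor:powers}, and it contains their colimit $F_\infty$. In it we have $F_m\boxtimes F_n\simeq F_{m+n}$ and, by Theorem~\ref{thm:formula}, $F_\infty\boxtimes F_\infty\simeq F_\infty$. In a monoidal poset, these relations determine the algebra structures uniquely.
\end{proof}

\begin{corollary}\label{cor:rig}
A Gray rig has duals, in all dimensions, if and only if its multiplicative unit is dualizable. The Gray rig $F_\infty$ is initial among these. An object of $\M$ admits a right $F_\infty$-module structure if and only if it has duals, and this structure is then unique.
\end{corollary}

\begin{proof}
Let $R$ be a Gray rig with dualizable unit, so that $\mathbb F\to R$ lands in $R^\flat$. Let $C$ be a right $R$-module, for example $R$ itself. The identity of $C$ factors as
\[
C\boxtimes\mathbb F\to C\boxtimes R^\flat\to C .
\]
By Proposition~\ref{prop:product}, $C=C^\flat$. So $C$ has duals by Lemma~\ref{lem:one-side}.

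By Theorem~\ref{thm:formula}, the maps inverted by $L_\infty$ are stable under $\boxtimes$ on both sides. Hence the categories with duals form a monoidal localization of $\M$ \cite[Proposition 2.2.1.9]{HA}, with unit $F_\infty$. The remaining claims follow, because the unit of a monoidal category is its initial algebra and acts uniquely on every object.
\end{proof}

\subsection{Cobordism categories}\label{sec:cob}

\begin{proof}[Proof of Corollary~\ref{corD}]
If the cobordism hypothesis holds, the equivalences $\mu$ are those of Corollary~\ref{cor:powers}. Conversely, suppose that such equivalences exist. Iterating them gives $\Bord_n^{\fr}\simeq(\Bord_1^{\fr})^{\boxtimes n}\simeq F_n$, with the point corresponding to the generator. This is the cobordism hypothesis in dimension $n$.

Assume from now on that these conditions hold. By Lemma~\ref{lem:epi}, a symmetric monoidal functor out of $\Bord_n^{\fr}$ is determined by its value on the point, up to a contractible choice. This gives (1), and the same lemma gives (2).

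For (3), regard $M$ as a pointed functor $S^m\to\Bord_m^{\fr}$. By (M1) and (G3), it determines a symmetric monoidal functor
\[
\mu(M,-)\colon\Bord_n^{\fr}\longrightarrow\Omega^m\Bord_{m+n}^{\fr}.
\]
Its value on the point is the image of $M$ under $\mu(-,\pt)\colon\Bord_m^{\fr}\to\Bord_{m+n}^{\fr}$. The latter functor sends the point to the point, so it is the usual stabilization of framings. Therefore $\mu(M,-)$ agrees on the point with the dimensional reduction functor $M\times-$, and the two are equivalent.
\end{proof}

\end{document}
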